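\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\varepsilon}
\def\ud{\mathrm{d}}
\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\def\cN{\mathcal{N}}
\def\PH{\operatorname{PH}}
\def\diam{\operatorname{diam}}

\begin{document}

\title{Ergodic measures and horseshoes for partially hyperbolic diffeomorphisms with minimal strong foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for $C^1$ partially hyperbolic diffeomorphisms with one-dimensional center and two minimal strong foliations. Either the center is topologically neutral, or every ergodic measure is approached by hyperbolic basic sets in the weak$*$ topology and in entropy. No genericity, robustness, blender or condition on Lyapunov exponents is assumed. If only one strong foliation is minimal, we show that the diffeomorphism is a continuity point of the topological entropy and has ergodic measures of all intermediate entropies.
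\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold. We write $\PH(M)$ for the set of $C^1$ diffeomorphisms $f$ that preserve a splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles, with $\dim E^c=1$, such that for some Riemannian metric and all $x\in M$,
$$\|Df|_{E^s(x)}\|<\min\{1,\|Df|_{E^c(x)}\|\}\leq\max\{1,\|Df|_{E^c(x)}\|\}<\|(Df|_{E^u(x)})^{-1}\|^{-1}.$$
The bundles $E^s$ and $E^u$ integrate to the strong foliations $\cF^{ss}$ and $\cF^{uu}$. A foliation is \emph{minimal} if all its leaves are dense.

Yang and Zhang \cite{YZ} studied the open set $\cU(M)\subset\PH(M)$ of diffeomorphisms that have hyperbolic periodic points of both indices and whose two strong foliations are robustly minimal. This set contains perturbations of skew-products and of time-one maps of Anosov flows \cite{BDU}. By recent work of Crovisier and Potrie \cite{CP}, open and densely in $\PH(M)$, a non-Anosov diffeomorphism without a trapping region has two robustly minimal strong foliations.

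We need a few notions. The center exponent of an invariant measure is $\chi^c(\mu)=\int\log\|Df|_{E^c}\|\,\ud\mu$, and an ergodic measure is \emph{hyperbolic} if $\chi^c(\mu)\neq0$. A \emph{basic set} is a transitive, locally maximal hyperbolic set, possibly a periodic orbit. Its \emph{index} is the dimension of its stable bundle. An ergodic measure $\mu$ is \emph{approached by basic sets} if for each $\e>0$ there is a basic set $\Lambda$ such that
\begin{itemize}
\item[--] $|h_{top}(f|_\Lambda)-h_\mu(f)|<\e$;
\item[--] every invariant measure on $\Lambda$ is $\e$-close to $\mu$ in the weak$*$ topology.
\end{itemize}
A \emph{center curve} is a compact $C^1$ immersed arc $\gamma$ tangent to $E^c$, and $\ell(\gamma)$ denotes its length. The center is \emph{Lyapunov stable} for $f$ if for each $\delta>0$ there is $\eta>0$ such that $\ell(\gamma)<\eta$ implies $\ell(f^n\gamma)<\delta$ for all $n\geq0$. It is \emph{topologically neutral} if it is Lyapunov stable for both $f$ and $f^{-1}$.

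\begin{mainthm}\label{thmA}
Let $f\in\PH(M)$ have two minimal strong foliations. The following are equivalent:
\begin{itemize}
\item[(i)] the center is not topologically neutral;
\item[(ii)] some ergodic measure is hyperbolic;
\item[(iii)] every ergodic measure is approached by basic sets.
\end{itemize}
In particular, (iii) holds for every $f\in\cU(M)$.
\end{mainthm}

The neutral case does occur, for instance for the time-one map of the geodesic flow of a hyperbolic surface. Transitive diffeomorphisms with topologically neutral center are described in \cite{BZ2}.

Let us place Theorem~\ref{thmA} among earlier results. For hyperbolic measures the approximation goes back to Katok \cite{Ka}, and it holds for $C^1$ diffeomorphisms with domination \cite{C,Ge}. For non-hyperbolic measures the following was known.
\begin{itemize}
\item D\'iaz, Gelfert and Rams \cite{DGR} treated a class of step skew-products. Bonatti and Zhang \cite{BZ} obtained periodic approximations on an open and dense subset of $\cU(M)$.
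\item Yang and Zhang \cite{YZ}, and independently D\'iaz, Gelfert and Santiago \cite{DGS}, proved (iii) on an open and dense subset of $\cU(M)$, where there are blender-horseshoes. They could also prescribe the index of the basic sets. The finer results of \cite{DGZ,DGRZ} on the entropy spectrum assume blender-horseshoes as well.
\item Zhang \cite{Z} proved (iii) when $\cF^{ss}$ is minimal and $f$ is mostly expanding.
\end{itemize}
In all these works an additional hypothesis allows a very thin center-unstable strip to be enlarged at an exponential rate. The main point of this paper is that the approximation needs no such mechanism.

Our second result assumes one minimal foliation and controls the index. We call an ergodic measure $\mu$ \emph{centrally attracting} if for $\mu$-almost every $x$, all sufficiently short center curves $\gamma$ through $x$ satisfy $\ell(f^n\gamma)\to0$ as $n\to+\infty$. We also use the following form of the SH property of Pujals and Sambarino \cite{PS}:
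\begin{itemize}
\item[(SH)] there are $R,c,\kappa>0$ such that every strong unstable disc of radius $R$ contains a point $y$ with $\|Df^n|_{E^c(y)}\|\geq ce^{\kappa n}$ for all $n\geq0$.
\end{itemize}

\begin{mainthm}\label{thmB}
Let $f\in\PH(M)$ and assume that $\cF^{ss}$ is minimal. Then $f$ has a periodic point with positive center exponent if and only if the center is not Lyapunov stable. In that case, a non-hyperbolic ergodic measure $\mu$ is approached by basic sets of index $\dim E^s$ as soon as one of the following holds:
\begin{itemize}
\item[(a)] $\mu$ is not centrally attracting;
\item[(b)] $f$ satisfies {\rm(SH)}.
\end{itemize}
\end{mainthm}

Applying this to $f^{-1}$ gives the statement for the index $\dim E^s+1$. A center-expanding blender-horseshoe and the minimality of $\cF^{uu}$ together imply (SH), because every large strong unstable disc crosses the superposition region. So (b) contains the statement of \cite{YZ,DGS} on the two indices, while (a) requires no uniform expansion along the strong unstable leaves.

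Saghin and Yang \cite{SY} conjectured that the topological entropy is continuous on $\PH(M)$. Katok's intermediate entropy problem asks whether every value below the topological entropy is the entropy of an ergodic measure. Zhang \cite{Z} obtained both properties when $\cF^{ss}$ is minimal and $f$ is mostly expanding. We remove the second hypothesis.

\begin{mainthm}\label{thmC}
Let $f\in\PH(M)$ have at least one minimal strong foliation. Then
\begin{itemize}
\item[(i)] the map $g\mapsto h_{top}(g)$ is continuous at $f$ in the $C^1$ topology;
\item[(ii)] every $h\in[0,h_{top}(f))$ is the entropy of an ergodic measure.
\end{itemize}
\end{mainthm}

Theorem~\ref{thmA} and the variational principle give the following consequence.

\begin{corollary}
Let $f\in\PH(M)$ have two minimal strong foliations and a center that is not topologically neutral. Then every ergodic measure is a limit of hyperbolic ergodic measures, in the weak$*$ topology and in entropy. In particular, $h_{top}(f)$ is the supremum of the entropies of the hyperbolic ergodic measures.
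\end{corollary}

One part of the theorem of \cite{YZ} is not extended here in full. Theorem~\ref{thmA} provides at least one index, and we obtain both only under (a) or (b).

\begin{Question}
Let $f\in\cU(M)$. Is a centrally attracting non-hyperbolic ergodic measure always approached by basic sets of index $\dim E^s$?
\end{Question}

\section{Preliminary}

This section fixes the notation and states the results that we quote. Throughout, $f\in\PH(M)$.

\subsection{Center curves and strong foliations}

We fix a smooth adapted metric \cite{Go} and $\lambda\in(0,1)$ with $\|Df|_{E^s}\|<\lambda$ and $\|Df^{-1}|_{E^u}\|<\lambda$. We write $B(x,r)$ for an open ball of $M$ and $\cF^{ss}_r(x)$ for an open ball of a leaf, and we set $\cF^{ss}_r(A)=\bigcup_{x\in A}\cF^{ss}_r(x)$. The same notation is used for $\cF^{uu}$. The bounds on $Df$ persist under $C^1$-small perturbations, and strong discs vary continuously in the $C^1$ topology with the point and the diffeomorphism \cite{HPS}.

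By Peano's theorem there are center curves of any length through every point. We do not assume that they are unique. Put $\varphi=\log\|Df|_{E^c}\|$ and $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$, so that $\ell(f^n\gamma)=\int_\gamma e^{S_n\varphi}$. We denote by $J^\circ$ a center curve $J$ without its endpoints, and we set
$$D^u(J)=\cF^{uu}_{\ell(J)}(J^\circ).$$
There is $r_0>0$ with the following three properties.
\begin{itemize}
\item[(P1)] A center curve $\gamma$ with $\diam\gamma\leq r_0$ satisfies $\ell(\gamma)\leq\frac54\diam\gamma$.
\item[(P2)] If $\ell(J)\leq r_0$ and $r\leq r_0$, then $\cF^{uu}_r(J^\circ)$ and $\cF^{ss}_r(J^\circ)$ are embedded $C^1$ submanifolds, tangent to $E^c\oplus E^u$ and $E^s\oplus E^c$ respectively.
\item[(P3)] For each $\sigma\leq r_0$ there is $\varrho(\sigma)>0$ with the following property. If $J$ has length $\sigma$ and midpoint $x$, there is a continuous map $\pi:B(x,\varrho(\sigma))\to D^u(J)$ with $\pi(z)\in\cF^{ss}_\sigma(z)$ for all $z$.
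\end{itemize}
Property (P1) holds because $E^c$ is almost constant in small charts. Property (P2) is due to Brin, Burago and Ivanov \cite[proof of Proposition 3.4]{BBI}; see also the remark on weak integrability in \cite[Section 2]{DGRZ}. Property (P3) is the local product structure: $D^u(J)$ contains a disc around $x$ of radius comparable to $\sigma$, and this disc is uniformly transverse to $E^s$.

\begin{lemma}\label{l.transport}
Assume that $\cF^{ss}$ is minimal. For each $\sigma\leq r_0$ there are $L,\eta>0$ with the following property. For every center curve $J$ of length $\sigma$ and every $y\in M$, there is a continuous map $\pi:B(y,\eta)\to D^u(J)$ with $\pi(z)\in\cF^{ss}_L(z)$ for all $z$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many balls $B_i$ of radius $\varrho(\sigma)/2$. The leaf of any point $y$ meets every $B_i$. Sliding along chains of foliation charts, we get a neighborhood $U_y$ of $y$, a number $L_y$, and continuous maps $U_y\to B_i$ that send each $z$ into $\cF^{ss}_{L_y}(z)$. Extract a finite cover by sets $U_y$, and choose $\eta$ so that each $\eta$-ball lies in one of them. Given $J$, take a ball $B_i$ containing its midpoint and compose with the map of (P3).
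\end{proof}

\subsection{Hyperbolic measures and entropy expansiveness}

On probability measures we use the distance
$$\ud(\mu,\nu)=\sup\Big\{\int\psi\,\ud\mu-\int\psi\,\ud\nu:\ \psi\text{ is $1$-Lipschitz}\Big\}.$$
It induces the weak$*$ topology, it is convex, and it is bounded by $\diam M$. We write $\mathcal E_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}$ and $\ud_n(x,y)=\max_{0\leq j<n}\ud(f^jx,f^jy)$. Note that $\ud(\mathcal E_n(x),\mathcal E_n(y))\leq\ud_n(x,y)$.

\begin{theorem}[{\cite[Proposition 1.4]{C}, \cite[Theorem 1]{Ge}}]\label{t.katok}
An ergodic measure with $\chi^c(\mu)>0$ is approached by basic sets of index $\dim E^s$. An ergodic measure with $\chi^c(\mu)<0$ is approached by basic sets of index $\dim E^s+1$.
\end{theorem}

Elements of $\PH(M)$ are robustly entropy expansive \cite{DFPV,LVY}. We use the following consequences, the last of which relies on \cite{Bo}.

\begin{theorem}\label{t.usc}
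The map $\mu\mapsto h_\mu(f)$ is upper semi-continuous, and the map $g\mapsto h_{top}(g)$ is upper semi-continuous at $f$. Moreover, there is $\rho_0>0$ such that every compact invariant set $K$ satisfies $h_{top}(f|_K)\leq\limsup\frac1n\log c_n$, where $c_n$ is the least number of sets of $\ud_n$-diameter at most $\rho_0$ that cover $K$.
\end{theorem}

\subsection{Separated sets for an ergodic measure}

A set $E$ is \emph{$(n,\rho)$-separated} if $\ud_n(x,y)>\rho$ for all distinct $x,y\in E$. Such a set is an \emph{$(n,\rho,\e)$-sample} of an ergodic measure $\mu$ if
$$\#E\geq e^{n(h_\mu(f)-\e)}\quad\text{and}\quad\ud(\mathcal E_n(x),\mu)<\e\ \text{ for all }x\in E.$$
The next lemma finds samples inside sets whose measures may tend to zero.

\begin{lemma}\label{l.sample}
Let $\mu$ be ergodic and $\e>0$. There is $\rho>0$ such that, for any Borel sets $A_n$ with $\mu(\limsup A_n)>0$, the set $A_n$ contains an $(n,\rho,\e)$-sample of $\mu$ for infinitely many $n$.
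\end{lemma}

\begin{proof}
Let $h=h_\mu(f)$, let $B_n(x,\rho)$ be the closed $\ud_n$-ball, and put
$$\underline h(x,\rho)=\liminf_{n\to\infty}-\tfrac1n\log\mu(B_n(x,\rho)).$$
Since $B_{n+1}(x,\rho)\subset f^{-1}B_n(fx,\rho)$, we have $\underline h(fx,\rho)\leq\underline h(x,\rho)$. Hence $\underline h(\cdot,\rho)$ is almost everywhere constant. By the Brin--Katok theorem \cite{BK}, this constant tends to $h$ as $\rho\to0$. Fix $\rho$ for which it exceeds $h-\e/2$.

Let $X_m$ be the set of points $x$ such that, for all $n\geq m$,
$$\mu(B_n(x,\rho))\leq e^{-n(h-\e/2)}\quad\text{and}\quad\ud(\mathcal E_n(x),\mu)<\e.$$
These sets exhaust $M$ up to a null set, so $\mu(X_m\cap\limsup A_n)>0$ for some $m$. By the Borel--Cantelli lemma, $\sum_n\mu(X_m\cap A_n)=\infty$. Thus $\mu(X_m\cap A_n)\geq n^{-2}$ for infinitely many $n$. For such an $n\geq m$, let $E$ be a maximal $(n,\rho)$-separated subset of $X_m\cap A_n$. The balls $B_n(x,\rho)$, $x\in E$, cover $X_m\cap A_n$. Hence $\#E\geq n^{-2}e^{n(h-\e/2)}$, which exceeds $e^{n(h-\e)}$ for large $n$.
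\end{proof}

\section{Wide orbit segments near ergodic measures}

We do not try to enlarge thin strips. Instead we select orbit segments at whose end the strip is already of definite size.

\begin{definition}
For $\delta,\sigma>0$ and $n\geq0$, let $G_n(\delta,\sigma)$ be the set of points $x$ for which there is a center curve $\gamma$ with
$$\ell(f^n\gamma)\geq\sigma\quad\text{and}\quad f^j\gamma\subset B(f^jx,\delta)\ \text{ for }0\leq j\leq n.$$
An ergodic measure $\mu$ is \emph{wide} for $f$ if for every $\delta>0$ there is $\sigma>0$ with $\mu(\limsup_nG_n(\delta,\sigma))>0$.
\end{definition}

The set $G_n(\delta,\sigma)$ is open. It grows when $\delta$ increases or $\sigma$ decreases.

\subsection{An alternative for ergodic measures}

The following observation is the key to Theorem~\ref{thmA}. We cut an orbit segment at the moment when a center curve along it is longest, as one splits a random walk at its maximum in fluctuation theory. The first part is then good for $f$ and the second part is good for $f^{-1}$.

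\begin{proposition}\label{p.alternative}
Every ergodic measure is wide for $f$ or for $f^{-1}$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Write $G^+_n=G_n(\delta,\delta/2)$, and let $G^-_n$ be the same set for $f^{-1}$. Given $x\in M$ and $n\geq0$, take a center curve of length $\delta/2$ starting at $x$. By the intermediate value theorem it has an initial arc $\gamma$ such that
\begin{equation}\label{e.max}
\max_{0\leq j\leq n}\ell(f^j\gamma)=\ell(f^k\gamma)=\delta/2\quad\text{for some }k\in\{0,\dots,n\}.
\end{equation}
Then $x\in G_k^+$ and $f^nx\in G^-_{n-k}$. Put $U^\pm_m=\bigcup_{k\geq m}G^\pm_k$. Taking $n=2m$, we obtain $M=U^+_m\cup f^{-2m}(U^-_m)$. Thus $\mu(U_m^+)+\mu(U_m^-)\geq1$ for every $m$, and therefore
$$\mu(\limsup G^+_n)+\mu(\limsup G^-_n)\geq1.$$
One of the two terms is positive for arbitrarily small values of $\delta$. By monotonicity in $\delta$, this proves the proposition.
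\end{proof}

\begin{lemma}\label{l.notwide}
Assume that $\mu$ is not wide for $f$, and let $\delta,\theta>0$. There are a Borel set $Z$ with $\mu(Z)>1-\theta$, a number $r>0$, and numbers $\beta_n<\delta$ tending to $0$, such that
$$\ell(f^n\gamma)\leq\beta_n\quad\text{for all }n\geq0$$
whenever $\gamma$ is a center curve of length at most $r$ that meets $Z$. In particular, $\mu$ is centrally attracting.
\end{lemma}

\begin{proof}
After reducing $\delta$, we have $\mu(\limsup G_n(\delta,\sigma))=0$ for all $\sigma$. Let $C=\max\|Df\|>1$ and $\sigma_l=2^{-l}\delta/C$ for $l\geq1$. Choose integers $m_1<m_2<\cdots$ such that the sets $V_l=\bigcup_{n\geq m_l}G_n(\delta,\sigma_l)$ satisfy $\mu(V_l)<2^{-l}\theta$. Put $Z=M\setminus\bigcup_lV_l$ and $r=\sigma_1C^{-m_1}$.

Let $\gamma$ have length at most $r$ and contain a point $x\in Z$. Then $\ell(f^n\gamma)\leq\sigma_1$ for $n\leq m_1$. Suppose that $n>m_1$ and that this bound holds up to time $n-1$. Then $\ell(f^n\gamma)\leq\delta/2$, so $f^j\gamma\subset B(f^jx,\delta)$ for all $j\leq n$. Since $x\notin G_n(\delta,\sigma_1)$, we get $\ell(f^n\gamma)<\sigma_1$. Hence the bound holds for all $n$. Finally, for $n\geq m_l$ we have $x\notin G_n(\delta,\sigma_l)$, which gives $\ell(f^n\gamma)<\sigma_l$.
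\end{proof}

\begin{lemma}\label{l.easy}
\begin{itemize}
\item[(a)] If the center is Lyapunov stable for $f^{-1}$, then every ergodic measure is wide for $f$.
\item[(b)] Let $p$ be a periodic point with positive center exponent. Then the center is not Lyapunov stable for $f$. Moreover, for each $\delta>0$ there is $\sigma>0$ such that $p\in G_n(\delta,\sigma)$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), the backward iterates of a short center curve through $f^nx$ show that $G_n(\delta,\sigma)=M$ for all $n$, once $\sigma$ is small.

In case (b), there are $C\geq1$ and $\chi>0$ such that $\|Df^{-j}|_{E^c(q)}\|\leq Ce^{-2\chi j}$ for all $j\geq0$ and all $q$ in the orbit of $p$. We may assume that $\log\|Df^{-1}|_{E^c}\|$ varies by less than $\chi$ between $\delta$-close points. Let $J$ be a center curve through $q$ of length $\sigma<\delta/C$. Induction on $j$ gives $\ell(f^{-j}J)\leq Ce^{-\chi j}\sigma<\delta$. Both assertions follow.
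\end{proof}

\subsection{From growth of center curves to a positive exponent}

We now show that any growth of center curves, however slow, produces exponential growth somewhere. The argument adapts the ping-pong idea that yields hyperbolic fixed points for $C^1$ actions on the circle; see \cite{DKN}.

\begin{proposition}\label{p.pingpong}
Assume that $\cF^{ss}$ is minimal and that the center is not Lyapunov stable. Then $f$ has a periodic point with positive center exponent.
\end{proposition}

\begin{proof}
By assumption there is $\sigma\leq r_0/12$ such that arbitrarily short center curves have a forward iterate of length at least $6\sigma$. Let $L$ and $\eta$ be given by Lemma~\ref{l.transport} for $\sigma$. Choose a center curve $\gamma$ and $T\geq1$ with $\ell(\gamma)<\eta$ and $\ell(f^T\gamma)=6\sigma$. Taking $\gamma$ shorter forces $T$ to be larger, so we may also require $\lambda^TL<\sigma$ and $\lambda^T\leq1/4$.

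\begin{claim}
For every center curve $J$ of length $\sigma$, there is a center curve $J'\subset D^u(J)$ with $\ell(f^TJ')=2\sigma$.
\end{claim}

Take an arc $\gamma^*\subset\gamma^\circ$ with $\ell(f^T\gamma^*)=5\sigma$. Let $\pi$ be the map of Lemma~\ref{l.transport}, defined on an $\eta$-ball containing $\gamma$. For $z\in\gamma^*$ we have $f^T\pi(z)\in\cF^{ss}_\sigma(f^Tz)$. Hence the compact connected set $\Gamma=f^T\pi(\gamma^*)$ lies in
$$\cF^{ss}_\sigma\big((f^T\gamma)^\circ\big)\cap f^T\big(D^u(J)\big).$$
By (P2), this is a transverse intersection of embedded $C^1$ submanifolds. It is therefore an embedded one-dimensional submanifold tangent to $E^c$. By (P1), $\diam\Gamma\geq4\sigma-2\sigma=2\sigma$. So $\Gamma$ contains a center curve of length $2\sigma$, and we take for $J'$ its preimage under $f^T$. This proves the claim.

Next we construct center curves $I_m$ with
$$\ell(f^{mT}I_m)=2\sigma\quad\text{and}\quad\ell(I_m)\leq20\sigma(3/4)^m.$$
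Any curve of length $2\sigma$ serves as $I_0$. Given $I_m$, cut $f^{mT}I_m$ into two arcs of length $\sigma$. One of them, say $J$, satisfies $\ell(f^{-mT}J)\leq\ell(I_m)/2$. Put $I_{m+1}=f^{-mT}J'$, so that $\ell(f^{(m+1)T}I_{m+1})=2\sigma$. Since $J'\subset\cF^{uu}_\sigma(J)$, each point of $I_{m+1}$ is within $4^{-m}\sigma$ of $f^{-mT}J$. Thus
$$\diam I_{m+1}\leq10\sigma(3/4)^m+2\sigma4^{-m}\leq12\sigma(3/4)^m\leq r_0.$$
By (P1), $\ell(I_{m+1})\leq15\sigma(3/4)^m=20\sigma(3/4)^{m+1}$, which completes the induction.

Each $I_m$ contains a point $z_m$ with $S_{mT}\varphi(z_m)\geq m\log(4/3)-\log10$. Any accumulation point of the measures $\mathcal E_{mT}(z_m)$ is invariant and has center exponent at least $T^{-1}\log(4/3)$. Some ergodic component of it has positive center exponent, and Theorem~\ref{t.katok} provides the periodic point.
\end{proof}

\section{A sufficient condition for concatenating orbit segments}

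This section has two parts. The first gives a condition, stable under perturbation, under which finitely many orbit segments can be concatenated freely. The second checks this condition for samples of ergodic measures. The concatenation is the classical proof of Bowen's specification property. Climenhaga and Thompson \cite{CT} used minimal strong foliations in this way for segments with uniform center hyperbolicity.

\subsection{Shadowing for Markov families}

\begin{definition}
A finite collection of orbit segments $(x_a,n_a)$, with $\lambda^{n_a}\leq1/2$, is a \emph{Markov family of scale $\delta$ and gap $N\geq0$} if there are embedded $C^1$ submanifolds $D_a$, without boundary and tangent to $E^c\oplus E^u$, such that:
\begin{itemize}
\item[(M1)] $f^{j-n_a}(\overline{D_a})\subset B(f^jx_a,2\delta)$ for $0\leq j\leq n_a$;
\item[(M2)] for all $a,b$ and every $y\in f^{-n_b-N}(\overline{D_b})$, the disc $\cF^{ss}_{\lambda^{-N}\delta}(y)$ meets $D_a$.
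\end{itemize}
\end{definition}

Given a sequence of indices $(a_i)_{i\in\Z}$, put $t_0=0$ and $t_{i+1}=t_i+n_{a_i}+N$. We say that $y$ \emph{follows} $(a_i)$ under a diffeomorphism $g$ if
$$\ud(g^{t_i+j}y,f^jx_{a_i})\leq4\delta\quad\text{for all }i\in\Z\text{ and }0\leq j\leq n_{a_i}.$$

\begin{lemma}\label{l.shadow}
Given a Markov family, there is a $C^1$ neighborhood of $f$ such that, for every $g$ in it, every sequence of indices is followed by some point under $g$.
\end{lemma}

\begin{proof}
The balls in (M1) are open and the intersections in (M2) are transverse. By compactness, both conditions persist for $g$ close to $f$. Here we keep the sets $D_a$ and the balls $B(f^jx_a,2\delta)$, and we use the iterates and the strong stable foliation of $g$. The leaves below are those of $g$.

By compactness it suffices to treat a finite sequence $a_0,\dots,a_k$. Write $n_i=n_{a_i}$ and $D_i=D_{a_i}$. Pick $z_k\in g^{-n_k}(D_k)$. Going backwards, use (M2) to choose $z_i\in g^{-n_i}(D_i)$ with
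$$g^{n_i}z_i\in\cF^{ss}_{\lambda^{-N}\delta}(g^{-N}z_{i+1}).$$
Then $g^{n_i+N}z_i\in\cF^{ss}_\delta(z_{i+1})$. As $\lambda^{n_i}\leq1/2$, the map $g^{n_i+N}$ sends $\cF^{ss}_{2\delta}(z_i)$ into $\cF^{ss}_{2\delta}(z_{i+1})$. Hence $g^{t_i}z_0\in\cF^{ss}_{2\delta}(z_i)$ for every $i$. Together with (M1), this shows that $z_0$ follows the sequence.
\end{proof}

We apply this lemma to families of two kinds. Let $E$ be $(n,10\delta)$-separated.
\begin{itemize}
\item[--] The family consists of the segments $(x,n)$, $x\in E$. We allow all sequences and put $T=n+N$.
\item[--] The family contains one more segment $(p,m)$. We allow the sequences with elements of $E$ at the even places and $p$ at the odd places, and we put $T=n+m+2N$.
\end{itemize}
In both cases, let $Y$ be the set of points that follow an allowed sequence under $f$. It is compact and $f^T$-invariant, so $K=\bigcup_{j=0}^{T-1}f^j(Y)$ is compact and $f$-invariant.

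\begin{lemma}\label{l.K}
One has $h_{top}(f|_K)\geq T^{-1}\log\#E$, and $h_{top}(g)\geq T^{-1}\log\#E$ for all $g$ close to $f$. Every ergodic measure on $K$ lies in the closed convex hull of $\{\mathcal E_T(y):y\in Y\}$.
\end{lemma}

\begin{proof}
Points that follow different words of $E^k$ during the times $0,\dots,kT-1$ are $(kT,2\delta)$-separated. By Lemma~\ref{l.shadow} all words occur, both for $f$ and for nearby $g$. This gives the entropy bounds. An ergodic measure on $K$ has a generic point $y\in Y$, and $\mathcal E_{kT}(y)$ is the average of the measures $\mathcal E_T(f^{iT}y)$, $0\leq i<k$.
\end{proof}

\subsection{Markov families close to ergodic measures}

\begin{lemma}\label{l.widemarkov}
Assume that $\cF^{ss}$ is minimal, and let $\sigma\leq\delta\leq r_0$. There is $N$ such that any finite collection of segments $(x_a,n_a)$ with $x_a\in G_{n_a}(\delta,\sigma)$ and $\lambda^{n_a}\leq1/2$ is a Markov family of scale $\delta$ and gap $N$.
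\end{lemma}

\begin{proof}
Let $\gamma_a$ be a curve as in the definition of $G_{n_a}(\delta,\sigma)$, shortened so that $\ell(f^{n_a}\gamma_a)=\sigma$. Put $D_a=D^u(f^{n_a}\gamma_a)$. Then (M1) holds because $f^{-1}$ contracts $\cF^{uu}$ and $\sigma\leq\delta$. Take $L$ from Lemma~\ref{l.transport}, and $N$ with $\lambda^{-N}\delta\geq L$. Then the conclusion of (M2) holds for every $y\in M$.
\end{proof}

\begin{proposition}\label{p.markov}
Let $\mu$ be ergodic, and assume one of the following:
\begin{itemize}
\item[(1)] $\cF^{ss}$ is minimal and $\mu$ is wide for $f$;
\item[(2)] $\mu$ is not wide for $f^{-1}$.
\end{itemize}
Then for every $\e>0$ there is $\rho>0$ with the following property. For each $\delta\leq r_0$ there is $N$ such that, for infinitely many $n$, some $(n,\rho,\e)$-sample $E$ of $\mu$ gives a Markov family $\{(x,n):x\in E\}$ of scale $\delta$ and gap $N$.
\end{proposition}

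\begin{proof}
Let $\rho$ be given by Lemma~\ref{l.sample}. In case (1), apply that lemma to $A_n=G_n(\delta,\sigma)$ for a small $\sigma$, and then use Lemma~\ref{l.widemarkov}.

In case (2), apply Lemma~\ref{l.notwide} to $f^{-1}$ with $\theta=1/2$. We get $Z$, $r\leq\delta$ and $(\beta_n)$. For $z\in Z$, choose a center curve $J_z$ of length $r$ with midpoint $z$. For every $j\geq0$, the set $f^{-j}(\overline{D^u(J_z)})$ lies within distance $\beta_j+\lambda^jr<2\delta$ of $f^{-j}z$.

Let $\varrho=\varrho(r)$ be as in (P3), and let $B$ be a ball of radius $\varrho/4$ with $\mu(B\cap Z)>0$. By Poincar\'e recurrence, Lemma~\ref{l.sample} applies to $A_n=B\cap f^{-n}(B\cap Z)$. Take a sample $E\subset A_n$, with $n$ so large that $\lambda^n\leq1/2$ and $\beta_n+\lambda^nr<\varrho/2$. For $x\in E$ put $D_x=D^u(J_{f^nx})$. Then (M1) holds. If $x,x'\in E$ and $y\in f^{-n}(\overline{D_{x'}})$, then
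$$\ud(y,f^nx)\leq\ud(y,x')+\ud(x',f^nx)<\varrho.$$
By (P3), the disc $\cF^{ss}_r(y)$ meets $D_x$. This is (M2) with $N=0$.
\end{proof}

\section{Ergodic measures approached by hyperbolic basic sets}

We now prove the three main theorems.

\subsection{A criterion for the approximation}

Consider the following property of an ergodic measure $\mu$:
\begin{itemize}
\item[$(*)$] for every $\e>0$ there is $\rho>0$ such that, for every $\delta>0$, there is $\sigma>0$ for which $G_n(\delta,\sigma)$ contains an $(n,\rho,\e)$-sample of $\mu$ for infinitely many $n$.
\end{itemize}
By Lemma~\ref{l.sample}, every measure that is wide for $f$ satisfies $(*)$. To make the concatenated orbits hyperbolic, we let them spend a small proportion of their time near a periodic orbit, as in \cite{BZ,YZ}.

\begin{proposition}\label{p.criterion}
Assume that $\cF^{ss}$ is minimal and that $f$ has a periodic point $p$ with positive center exponent. Then every non-hyperbolic ergodic measure $\mu$ satisfying $(*)$ is approached by basic sets of index $\dim E^s$.
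\end{proposition}

\begin{proof}
Let $\nu_p$ be the invariant measure on the orbit of $p$. Fix $\theta\in(0,1)$ and put $\mu_\theta=(1-\theta)\mu+\theta\nu_p$. Then $\int\varphi\,\ud\mu_\theta>0$. Choose $\e\in(0,\theta)$ such that $\int\varphi\,\ud\nu>0$ whenever $\ud(\nu,\mu_\theta)\leq3\e$.

Take $\rho$ from $(*)$, and $\delta<\min\{\rho/10,\e/4,r_0\}$. Take $\sigma\leq\delta$ small enough for both $(*)$ and Lemma~\ref{l.easy}(b), and let $N$ be given by Lemma~\ref{l.widemarkov}. None of these numbers depends on $n$.

Let $E\subset G_n(\delta,\sigma)$ be an $(n,\rho,\e)$-sample with $n$ large, and put $m=\lfloor\theta n/(1-\theta)\rfloor$. The segments $(x,n)$, $x\in E$, and $(p,m)$ form a Markov family. Let $Y$, $K$ and $T=n+m+2N$ be as in Lemma~\ref{l.K}. For every $y\in Y$,
$$\ud(\mathcal E_n(y),\mu)\leq\e+4\delta,\qquad\ud(\mathcal E_m(f^{n+N}y),\mathcal E_m(p))\leq4\delta.$$
As $n\to\infty$, we have $\mathcal E_m(p)\to\nu_p$, $n/T\to1-\theta$ and $m/T\to\theta$. So for large $n$ we get $\ud(\mathcal E_T(y),\mu_\theta)\leq3\e$ for all $y\in Y$.

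By Lemma~\ref{l.K}, every ergodic measure on $K$ is within $3\e$ of $\mu_\theta$, and hence has positive center exponent. The same lemma gives $h_{top}(f|_K)\geq\frac nT(h_\mu(f)-\e)$. By the variational principle, for large $n$ there is an ergodic measure $\nu_\theta$ with
$$\chi^c(\nu_\theta)>0,\qquad\ud(\nu_\theta,\mu)\leq\theta(3+\diam M),\qquad h_{\nu_\theta}(f)\geq(1-\theta)h_\mu(f)-3\theta.$$
As $\theta\to0$, we have $\nu_\theta\to\mu$, and Theorem~\ref{t.usc} gives $h_{\nu_\theta}(f)\to h_\mu(f)$. We conclude by applying Theorem~\ref{t.katok} to the measures $\nu_\theta$.
\end{proof}

\begin{lemma}\label{l.SH}
If $f$ satisfies {\rm(SH)}, then every non-hyperbolic ergodic measure $\mu$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Given $\e>0$, let $\e'<\kappa/20$ be a small positive number, to be fixed at the end. Let $2\rho$ be the constant of Lemma~\ref{l.sample} for $\e'$. It suffices to treat $\delta<\min\{\rho,\e'\}$ so small that $\varphi$ varies by at most $\e'$ between $\delta$-close points. Fix $N_0$ with $\lambda^{N_0}R<\delta/2$.

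Since $\chi^c(\mu)=0$, almost every point belongs, for all large $n$, to
$$A_n=\{x:|S_j\varphi(x)|\leq\e'n\text{ for }0\leq j\leq n\}.$$
Take an $(n,2\rho,\e')$-sample $E_0\subset A_n$ with $n$ large, and put $n'=n+N_0+\lceil10\e'n/\kappa\rceil\leq2n$.

For $x\in E_0$, choose $y$ such that $f^{n+N_0}y$ is a point given by (SH) in $\cF^{uu}_R(f^{n+N_0}x)$. Then $\ud(f^jx,f^jy)<\delta/2$ for $0\leq j\leq n$. As in \eqref{e.max}, take a center curve $\gamma$ starting at $y$ and an integer $k\leq n'$ with
$$\max_{0\leq j\leq n'}\ell(f^j\gamma)=\ell(f^k\gamma)=\delta/2.$$
If $k\leq n$, then for large $n$,
\begin{align*}
\log\frac{\ell(f^{n'}\gamma)}{\ell(f^k\gamma)}&\geq S_{n'}\varphi(y)-S_k\varphi(y)-\e'n'\\
&\geq-3\e'n-N_0\max|\varphi|+\log c+10\e'n-2\e'n>0.
\end{align*}
This contradicts the choice of $k$. Hence $n<k\leq n'$, and $y\in G_k(\delta,\delta/2)$.

Let $E$ be the set of points $y$ with the most frequent value of $k$. It is $(k,\rho)$-separated and $\#E\geq n^{-1}e^{n(h_\mu(f)-\e')}$. For large $n$ we also have
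$$k/n\leq1+11\e'/\kappa,\qquad\ud(\mathcal E_k(y),\mu)\leq2\e'+11\e'\kappa^{-1}\diam M\quad\text{for }y\in E.$$
So $E$ is a $(k,\rho,\e)$-sample, provided $\e'$ was chosen small in terms of $\e$, $\kappa$, $h_\mu(f)$ and $\diam M$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The equivalence follows from Proposition~\ref{p.pingpong} and Lemma~\ref{l.easy}(b). In case (a), the measure $\mu$ is wide for $f$ by Lemma~\ref{l.notwide}, so it satisfies $(*)$. In case (b), it satisfies $(*)$ by Lemma~\ref{l.SH}. Proposition~\ref{p.criterion} applies in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Clearly (iii) implies (ii). If (ii) holds, Theorem~\ref{t.katok} gives a hyperbolic periodic point. Then Lemma~\ref{l.easy}(b), applied to $f$ or to $f^{-1}$, gives (i).

Assume (i). The hypotheses and the conclusion are unchanged when $f$ is replaced by $f^{-1}$, so we may assume that the center is not Lyapunov stable for $f$. By Proposition~\ref{p.pingpong}, $f$ has a periodic point with positive center exponent.

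Let $\mu$ be ergodic. By Theorem~\ref{t.katok} we may assume that $\chi^c(\mu)=0$. If $\mu$ is wide for $f$, Proposition~\ref{p.criterion} gives the conclusion.

Suppose that $\mu$ is not wide for $f$. Then it is wide for $f^{-1}$ by Proposition~\ref{p.alternative}. By Lemma~\ref{l.easy}(a), the center is not Lyapunov stable for $f^{-1}$. The strong stable foliation of $f^{-1}$ is $\cF^{uu}$, which is minimal. We can therefore apply Proposition~\ref{p.pingpong} and then Proposition~\ref{p.criterion} to $f^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

The passage from a dense set of entropies to all entropies uses a Baire argument, as in the work of Sun \cite{Su}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Replacing $f$ by $f^{-1}$ if necessary, assume that $\cF^{ss}$ is minimal. Let $\mu$ be ergodic. If $\mu$ is wide for $f$, case (1) of Proposition~\ref{p.markov} applies to $f$. Otherwise case (2) applies to $f^{-1}$. The two facts that we derive below about $\mu$ are unchanged under inversion, so we write their proofs for $f$.

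First, fix $\e>0$, and take a Markov family from Proposition~\ref{p.markov} with $10\delta<\rho$ and $n$ large. By Lemma~\ref{l.K}, every $g$ close to $f$ satisfies
$$h_{top}(g)\geq\frac{\log\#E}{n+N}\geq h_\mu(f)-2\e.$$
By the variational principle, the topological entropy is lower semi-continuous at $f$. Together with Theorem~\ref{t.usc}, this proves (i).

The second fact is the following.

\begin{claim}
If $h\geq0$ and $h+2\e<h_\mu(f)$, there is an ergodic measure $\nu$ with $\ud(\nu,\mu)\leq2\e$ and $h<h_\nu(f)<h+2\e$.
\end{claim}

Take a Markov family from Proposition~\ref{p.markov} with $10\delta<\min\{\rho,\rho_0,\e\}$ and $n$ large. Discard points of $E$ until $\#E=\lceil e^{n(h+\e)}\rceil$. Let $Y$, $K$ and $T=n+N$ be as in Lemma~\ref{l.K}. For large $n$, that lemma gives $h_{top}(f|_K)>h$. It also shows that all ergodic measures on $K$ are within $2\e$ of $\mu$.

For the upper bound, cover $M$ by $b$ sets of diameter at most $\rho_0$. Classify the points of $Y$ by the word of $E^k$ that they follow, and by the sets of this cover that they visit during the $k$ gaps. This covers $Y$ by $(\#E\cdot b^N)^k$ sets of $\ud_{kT}$-diameter at most $\rho_0$. Their images under $f^j$, $0\leq j<T$, cover $K$ and have $\ud_{(k-1)T}$-diameter at most $\rho_0$. By Theorem~\ref{t.usc}, for large $n$,
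$$h_{top}(f|_K)\leq\frac{\log\#E+N\log b}{n+N}<h+2\e.$$
The variational principle on $K$ now gives the claim.

Finally, fix $h\in[0,h_{top}(f))$. Let $\cN$ be the closure of the set of ergodic measures with entropy greater than $h$. It is non-empty and compact, and its ergodic elements form a dense $G_\delta$ subset of it. By upper semi-continuity, every $\nu\in\cN$ has $h_\nu(f)\geq h$, and the sets $\{\nu\in\cN:h_\nu(f)<h+1/k\}$ are open in $\cN$. By the claim they are dense in $\cN$. Baire's theorem gives an ergodic measure that belongs to all of them, and its entropy equals $h$. This proves (ii).
\end{proof}

\begin{thebibliography}{DGRZ}
\small

\bibitem[BDU]{BDU} C. Bonatti, L. J. D\'iaz and R. Ures, Minimality of strong stable and unstable foliations for partially hyperbolic diffeomorphisms. \emph{J. Inst. Math. Jussieu} 1 (2002).

\bibitem[BZ1]{BZ} C. Bonatti and J. Zhang, Periodic measures and partially hyperbolic homoclinic classes. \emph{Trans. Amer. Math. Soc.} 372 (2019).

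\bibitem[BZ2]{BZ2} C. Bonatti and J. Zhang, Transitive partially hyperbolic diffeomorphisms with one-dimensional neutral center. \emph{Sci. China Math.} 63 (2020).

\bibitem[Bo]{Bo} R. Bowen, Entropy-expansive maps. \emph{Trans. Amer. Math. Soc.} 164 (1972).

\bibitem[BBI]{BBI} M. Brin, D. Burago and S. Ivanov, On partially hyperbolic diffeomorphisms of 3-manifolds with commutative fundamental group. In \emph{Modern dynamical systems and applications}, Cambridge Univ. Press, 2004.

\bibitem[BK]{BK} M. Brin and A. Katok, On local entropy. In \emph{Geometric dynamics}, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem[CT]{CT} V. Climenhaga and D. J. Thompson, Beyond Bowen's specification property. arXiv:2009.09256.

\bibitem[C]{C} S. Crovisier, Partial hyperbolicity far from homoclinic bifurcations. \emph{Adv. Math.} 226 (2011).

\bibitem[CP]{CP} S. Crovisier and R. Potrie, Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms. arXiv:2607.04496.

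\bibitem[DKN]{DKN} B. Deroin, V. Kleptsyn and A. Navas, Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire. \emph{Acta Math.} 199 (2007).

\bibitem[DFPV]{DFPV} L. J. D\'iaz, T. Fisher, M. J. Pacifico and J. L. Vieitez, Entropy-expansiveness for partially hyperbolic diffeomorphisms. \emph{Discrete Contin. Dyn. Syst.} 32 (2012).

\bibitem[DGR]{DGR} L. J. D\'iaz, K. Gelfert and M. Rams, Nonhyperbolic step skew-products: ergodic approximation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).

\bibitem[DGRZ]{DGRZ} L. J. D\'iaz, K. Gelfert, M. Rams and J. Zhang, Full flexibility of entropies among ergodic measures for partially hyperbolic diffeomorphisms. arXiv:2505.03079.

\bibitem[DGS]{DGS} L. J. D\'iaz, K. Gelfert and B. Santiago, Weak$*$ and entropy approximation of nonhyperbolic measures: a geometrical approach. \emph{Math. Proc. Cambridge Philos. Soc.} 169 (2020).

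\bibitem[DGZ]{DGZ} L. J. D\'iaz, K. Gelfert and J. Zhang, The amount of nonhyperbolicity for partially hyperbolic diffeomorphisms. arXiv:2405.12051.

\bibitem[Ge]{Ge} K. Gelfert, Horseshoes for diffeomorphisms preserving hyperbolic measures. \emph{Math. Z.} 283 (2016).

\bibitem[Go]{Go} N. Gourmelon, Adapted metrics for dominated splittings. \emph{Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Ka]{Ka} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} 51 (1980).

\bibitem[LVY]{LVY} G. Liao, M. Viana and J. Yang, The entropy conjecture for diffeomorphisms away from tangencies. \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem[PS]{PS} E. Pujals and M. Sambarino, A sufficient condition for robustly minimal foliations. \emph{Ergodic Theory Dynam. Systems} 26 (2006).

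\bibitem[SY]{SY} R. Saghin and J. Yang, Continuity of topological entropy for perturbation of time-one maps of Anosov flows. \emph{Israel J. Math.} 215 (2016).

\bibitem[Su]{Su} P. Sun, Ergodic measures of intermediate entropies for dynamical systems with the approximate product property. \emph{Adv. Math.} (2025).

\bibitem[YZ]{YZ} D. Yang and J. Zhang, Non-hyperbolic ergodic measures and horseshoes in partially hyperbolic homoclinic classes. \emph{J. Inst. Math. Jussieu} 19 (2020); arXiv:1803.06572.

\bibitem[Z]{Z} J. Zhang, Entropy properties of mostly expanding partially hyperbolic diffeomorphisms. arXiv:2401.12465.

\end{thebibliography}

\end{document}
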